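\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\olog}{\omega^{\mathrm{log}}}
\newcommand{\vilo}{^{\mathrm{vir}}_{\mathrm{loc}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
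\newtheorem{exam}[theo]{Example}

\title[Wall crossing between the CY and LG phases]{Wall crossing from the Calabi-Yau phase to the Landau-Ginzburg phase via quasi-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Choi and Kiem proposed to compare the Gromov-Witten and Fan-Jarvis-Ruan-Witten theories of the quintic through $\delta$-stable quasi-maps. They obtained virtual cycles with proper support in two separate ranges of parameters and left the wall crossing formula open. We construct one line of stability conditions through both phases, along which the support is proper in every genus and degree. We prove the wall crossing formula and relate the two ends of the line to the $\epsilon=0^\pm$ theories. The generating series at the two ends are the expansions of a single rational function at $0$ and at $\infty$.
\end{abstract}
\maketitle

\section{Introduction}

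\subsection{The two phases of the quintic}
Let $W=\sum_{i=1}^5x_i^5$. Witten \cite{Wit} observed that the Calabi-Yau (CY) threefold $Y=\{W=0\}\subset\PP^4$ and the Landau-Ginzburg (LG) model $W:[\CC^5/\ZZ_5]\to\CC$ are two phases of the function $pW(x)$ on $[\CC^5\times\CC/\CC^*]$, where the weights are $(1,\dots,1,-5)$. Accordingly, the Gromov-Witten (GW) and Fan-Jarvis-Ruan-Witten (FJRW) invariants both come from cosection-localized virtual cycles \cite{KL,CL,CLL} on moduli stacks of quadruples
\[ (C,L,x,p),\qquad x\in H^0(L^{\oplus5}),\quad p\in H^0(L^{-5}\omega_C). \]
Here $C$ has genus $g$ and $m$ markings, and $L$ is a line bundle of degree $d$. Within each phase, varying a parameter $\epsilon$ leads to the $\epsilon=0^\pm$ quasi-map theory. This wall crossing is known in all genera \cite{CFK,CJR,Zho}.

To pass from $\epsilon=0^+$ to $\epsilon=0^-$, Choi and Kiem \cite{CK} imposed Le Potier's $\delta$-stability on $x$ when $\delta>0$ and on $p$ when $\delta<0$. For $g>0$, their main theorem provides a virtual cycle with proper support if
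\[ d+\delta\ge3(g-1)+m\quad(\delta>0)\qquad\text{or}\qquad -5d-\delta>g-1+m\quad(\delta<0). \]
At $\delta=0$ these ranges are disjoint, so the two halves never meet. The $\delta$-wall crossing formula was left open. The theories $\delta=\infty$ and $\epsilon=0^+$ were compared only in genus zero and without the cosection. This leaves the following question.

\medskip
{\it Is there an unbroken chain of wall crossings from $\epsilon=0^+$ to $\epsilon=0^-$, for every $(g,m,d)$, with a formula for each step?}

\subsection{A line through both phases}
We answer it affirmatively, using a stability condition that involves $x$ and $p$ together. A subcurve on which $x$ vanishes must have slope at least $\mu$, and a subcurve on which $p$ vanishes must have slope at most $\mu$ (Definition \ref{def:stab}). Different components of one curve may then lie in different phases.

Let $\fX^\mu_{g,m,d}$ be the stack of $\mu$-semistable quadruples and $f$ its map to $\Mbar_{g,m}$. Let $h_i$ and $\psi_i$ be the first Chern classes of $L$ and of the cotangent line at the $i$-th marking. For a polynomial $\gamma$ in these classes, part (1) below allows us to define
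\[ \Omega^\mu_{g,m,d}(\gamma)=f_*\big(\gamma\cap[\fX^\mu_{g,m,d}]\vilo\big),\qquad
\Omega^\mu_{g,m}(\gamma)=\sum_{d\in\ZZ}q^d\,\Omega^\mu_{g,m,d}(\gamma). \]
We write $\mu=\pm\infty$ for the two unbounded chambers, and put $Q=(-5)^5q$.

\begin{theo}\label{thm:main}
Let $r=2g-2+m>0$ and $d\in\ZZ$.
\begin{enumerate}
\item For every $\mu\in\QQ$, the degeneracy locus of the cosection on $\fX^\mu_{g,m,d}$ has a proper good moduli space. Outside finitely many walls, $\fX^\mu_{g,m,d}$ is a separated Deligne-Mumford stack whose localized virtual cycle has proper support. If $\delta>0$ is general and $\mu=(d+\delta+1-g)/r>0$, this is the cycle of Choi and Kiem.
\item For any two general values of $\mu$, the classes $\Omega^\mu$ are related by the graph sum of Theorem \ref{thm:wc}.
\item The series $\Omega^{+\infty}_{g,m}(\gamma)$ and $\Omega^{-\infty}_{g,m}(\gamma)$ are the expansions at $q=0$ and at $q=\infty$ of one element of
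\[ A_*(\Mbar_{g,m})\otimes\QQ\big[q^{\pm1},(1-Q)^{-1},\dots,(1-Q^r)^{-1}\big]. \]
\item The classes $\Omega^{\pm\infty}$ and the $\epsilon=0^\pm$ quasi-map classes, with ambient or narrow insertions, determine each other by the graph sum of Theorem \ref{thm:ends}.
\end{enumerate}
\end{theo}

In particular, the hypothesis of \cite{CK} on the CY side can be weakened to $d+\delta>g-1$. For their stacks the threshold $g-1$ is optimal (Example \ref{ex:sharp}). Together with the $\epsilon$-wall crossing, the theorem gives a formula for each link of the chain
\[ \mathrm{GW}\leftrightarrow(\epsilon=0^+)\leftrightarrow(\mu=+\infty)\leftrightarrow(\mu=-\infty)\leftrightarrow(\epsilon=0^-)\leftrightarrow\mathrm{FJRW}. \]

Two limitations should be noted. On the LG side our stacks replace those of \cite{CK}, which use twisted curves, and we make no claim about the latter. Also, we expect that the conifold point $Q=1$ is the only pole in (3) with $q\neq0,\infty$, but we do not prove this.

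\subsection{Earlier work}
The LG/CY correspondence for the potentials was proved in genus zero by Chiodo and Ruan \cite{CR} and in genus one by Guo and Ross \cite{GR}. Versions in all genera appear in recent preprints of Guo, Janda and Ruan \cite{GJR} and of Chang, Chao and Fan \cite{CCF}, based on logarithmic compactifications and on mixed-spin-P fields respectively. We neither use nor reprove these results. They concern different moduli spaces and do not give the $\delta$-wall crossing.

Our stability is modelled on that of Mundet i Riera \cite{Mun}. For gauged maps from a fixed curve, without a potential, the corresponding wall crossing is due to Gonz\'alez and Woodward \cite{GW}. The compactification by torsion-free sheaves was used for spin curves by Jarvis \cite{Jar} and for gauged maps by Frenkel, Teleman and Tolland \cite{FTT}. Our proof of (1) follows ideas of Langton and of \cite{HL,AHLH}. For (2) we adapt the master spaces of Thaddeus \cite{Tha}, Mochizuki \cite{Moc} and Joyce \cite{Joy}. Deducing rationality from periodicity of the walls is familiar from Donaldson-Thomas theory \cite{Tod}.

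\subsection{Outline of the paper}
Section \ref{sec:quad} fixes notation. Section \ref{sec:mod} proves part (1) of Theorem \ref{thm:main}, and Section \ref{sec:wc} proves parts (2) and (3). Section \ref{sec:ends} proves part (4) and ends with two numerical checks.

\section{The stack of quadruples}\label{sec:quad}

We work over $\CC$, and Chow groups have rational coefficients. A \emph{type} is a triple $\beta=(g,m,d)$ with $r=2g-2+m>0$ and $d\in\ZZ$. We also allow finite lists of types, which describe disconnected curves. The stacks below and their localized virtual cycles are then products (see \cite{CLL}).

Let $\fP_\beta$ be the stack of pairs $(C,F)$, where $C\in\Mbar_{g,m}$ and $F$ is torsion-free of rank one on every component, with $\chi(F)=d+1-g$. By \cite{EP}, such a pair is equivalent to a pair $(\tC,L)$. The curve $\tC$ is obtained by inserting an \emph{exceptional} $\PP^1$ at each node where $F$ is not invertible. The line bundle $L$ has degree one on each exceptional curve, and its direct image is $F$. Thus $\fP_\beta$ is open in the smooth stack of line bundles on prestable curves. We write $\pi$ for the projection from the universal $\tC$.

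Let $\fX_\beta$ be the stack of $(C,F,x,p)$ with $x\in H^0(\tC,L)^{\oplus5}=H^0(C,F)^{\oplus5}$ and $p\in H^0(\tC,L^{-5}\omega)$. It is affine over $\fP_\beta$. By \cite{CL} (see also \cite[\S3]{CK}), it has the relative obstruction theory $R\pi_*(L^{\oplus5}\oplus L^{-5}\omega)$, and the derivative of $pW(x)$ defines a cosection of the absolute obstruction sheaf. By Serre duality, the degeneracy locus is given by
\begin{equation}\label{eq:deg} W(x)=0,\qquad p\,x_i^4=0\quad(1\le i\le5). \end{equation}
We say that a field \emph{vanishes} on a subcurve of $C$ if it vanishes at the generic points of that subcurve. In the degeneracy locus, at least one of $x,p$ vanishes on each component.

Consider an exceptional curve $E$. Let $h,h'$ and $\psi,\psi'$ be the Chern classes of $L$ and of the cotangent lines at the two branches meeting $E$. The smoothings of the two nodes of $E$ have classes $h-h'-\psi$ and $h'-h-\psi'$. Deleting $E$ does not change $R\Gamma(L)$. It removes from the obstructions for $p$ the dual of $H^0(E,L^5(-\text{nodes}))$, a space with Chern roots $-jh-(5-j)h'$ for $1\le j\le4$. The inverse Euler class of these deformations and obstructions is
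\begin{equation}\label{eq:K}
K(h,\psi;h',\psi')=\frac{\prod_{j=1}^4\big(jh+(5-j)h'\big)}{(h-h'-\psi)(h'-h-\psi')}.
\end{equation}

We write $\res_z$ for the coefficient of $z^{-1}$ in the expansion in descending powers of $z$. It is unchanged by translating $z$. Suppose that $\CC^*$ acts on a Deligne-Mumford stack $\fM$ with an equivariant perfect obstruction theory and an invariant cosection. The localization theorem of Chang, Kiem and Li \cite{CKL} states that $[\fM]\vilo=\sum_i[\fM_i]\vilo/e(N_i^{\rm vir})$, summed over the fixed loci. If $f$ is an invariant map which is proper on the degeneracy locus, it follows that
\begin{equation}\label{eq:res} \sum_i\res_z f_*\frac{\gamma\cap[\fM_i]\vilo}{e(N^{\rm vir}_i)}=0 \end{equation}
for every equivariant class $\gamma$, where $z$ is the equivariant parameter. The theorem requires global resolutions of the $N_i^{\rm vir}$. These exist in our applications, where the stacks are quotients of quasi-projective schemes by linearized actions. Localized virtual cycles also commute with flat and Gysin pull-back \cite[\S2]{CKL}.

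\section{Moduli of $\mu$-stable quadruples}\label{sec:mod}

\subsection{$\mu$-stability}
For a subcurve $Z\subset C$, let $r(Z)=\deg\olog_C|_Z$. Let $F^Z\subset F$ be the largest subsheaf supported on $Z$, and let $F_Z$ be $F|_Z$ modulo torsion. Fix $\mu\in\QQ$. For a sheaf $G$ with Hilbert polynomial $r(G)t+\chi(G)$ with respect to $\olog_C$, put
\[ \theta(G)=\chi(G)-\mu\,r(G). \]

\begin{defi}\label{def:stab}
A quadruple is \emph{$\mu$-semistable} if, for every nonempty subcurve $Z\subseteq C$,
\begin{enumerate}
\item $\theta(F_Z)\ge0$ whenever $x$ vanishes on $Z$;
\item $\theta(F^Z)\le0$ whenever $p$ vanishes on $Z$.
\end{enumerate}
It is \emph{$\mu$-stable} if the inequalities are strict. We call $\mu$ \emph{general} if $j\mu\notin\ZZ$ for $1\le j\le r$. In that case the two notions agree.
\end{defi}

Let $\fX^\mu_\beta$ be the semistable locus and $D^\mu_\beta$ its degeneracy locus.

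\begin{theo}\label{thm:proper}
Let $\beta$ and $\mu$ be arbitrary.
\begin{enumerate}
\item $\fX_\beta^\mu$ is open in $\fX_\beta$ and of finite type. For fixed $g,m,\mu$, it is empty for all but finitely many $d$.
\item For fixed $\beta$, there are finitely many walls, outside which $\fX^\mu_\beta$ is locally constant in $\mu$ and consists of stable quadruples. For $\mu\gg0$ (resp.\ $\mu\ll0$), semistability means that $x$ (resp.\ $p$) vanishes on no component.
\item $\fX^\mu_\beta$ has a separated good moduli space, and $D^\mu_\beta$ has a proper one. If all its points are stable, then $\fX^\mu_\beta$ is a separated Deligne-Mumford stack and $D^\mu_\beta$ is proper.
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{thm:proper}}
Let $v$ be a component of $C$. If $x$ does not vanish on $v$, then $\chi(F_v)$ is bounded below in terms of $r$. If $p$ does not vanish on $v$, it is bounded above. Both $\chi(F_v)-\chi(F^v)$ and $\sum_v\chi(F_v)-\chi(F)$ lie between zero and the number of nodes. So there is a constant $c=c(r)$ such that semistability implies
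\[ \min(0,\mu r)-c\le\chi(F_v)\le\max(0,\mu r)+c. \]
For fixed $\mu$ this bounds the sheaves of all degrees at once. For fixed $\beta$, the sheaves with all $\chi(F_v)\ge-c$, or with all $\chi(F_v)\le c$, form a bounded family which serves for every $\mu$. Only finitely many slopes of sheaves $F_Z$ and $F^Z$ occur in it, and (2) follows. Instability is a constructible condition. It is preserved by specialization, under which $\chi(F_Z)$ can only drop and $\chi(F^Z)$ can only rise. This proves (1).

\medskip\noindent\emph{Models and filtrations.}
Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and generic point $\eta$, and let $C$ be a stable curve over $R$. The local ring of $C$ at the generic point of a component $v\subset C_0$ is a discrete valuation ring with uniformizer $\varpi$. A \emph{model} of $F_\eta$ is an extension to $\fP_\beta(R)$. It amounts to an arbitrary choice of a lattice at each of these generic points: $F$ consists of the sections of $F_\eta$ lying in all the lattices.

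The fields $x,p$ extend to a model as soon as they are regular at these generic points. Indeed, a section of $F_0$ or of $L_0^{-5}\omega$ vanishing there is zero, because $F_0$ is torsion-free and $L_0^{-5}\omega$ has negative degree on the exceptional curves.

A \emph{filtration} of a point of a stack is a map from $\Theta=[\mathbb A^1/\CC^*]$ sending $1$ to that point. By the Rees construction and the preceding remarks, the filtrations of a quadruple correspond to the integer weights $w=(w_v)$ which are \emph{admissible}, meaning that
\[ w_v\ge0\ \text{ unless $x$ vanishes on $v$},\qquad w_v\le0\ \text{ unless $p$ vanishes on $v$}. \]
The subsheaves are $F^{\{w\ge j\}}$, and the graded quadruple retains $x$ and $p$ only where $w_v=0$. Put
\begin{equation}\label{eq:theta}
\theta(w)=\sum_jj\,\theta(\mathrm{gr}_jF)=\sum_{j\ge1}\theta(F^{\{w\ge j\}})-\sum_{j\ge1}\theta(F_{\{w\le-j\}}).
\end{equation}
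Semistability says that $\theta(w)\le0$ for all admissible $w$.

\begin{lemm}\label{lem:filt}
Let $(C,F,x,p)$ be semistable. Let $G_\bullet$ be a finite decreasing filtration of $F$ by arbitrary subsheaves, whose weights $w$ at the generic points are admissible. Then $\sum_jj\,\theta(G_j/G_{j+1})\le0$. If equality holds, then $G_j=F^{\{w\ge j\}}$ for all $j$, and the graded quadruple is semistable.
\end{lemm}
\begin{proof}
The sum equals $\theta(w)-\sum_j\mathrm{length}(F^{\{w\ge j\}}/G_j)$. This gives everything but the last assertion. Let $w'$ be admissible for the graded quadruple. For $k\gg0$, the weight $kw+w'$ is admissible for the original one, and $0\ge\theta(kw+w')=k\theta(w)+\theta_{\mathrm{gr}}(w')=\theta_{\mathrm{gr}}(w')$.
\end{proof}

\noindent\emph{The good moduli space.}
By \cite[Theorem A]{AHLH}, a stack of finite type over $\CC$ with affine diagonal has a separated good moduli space if it is $\Theta$-reductive and S-complete. That space is proper if the stack also satisfies the existence part of the valuative criterion.

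The first two conditions ask us to extend a family over the closed point of a regular two-dimensional stack, namely $\Theta_R$ or $\overline{\mathrm{ST}}_R$. In both cases the curve is pulled back from $R$, since $\Mbar_{g,m}$ is separated and Deligne-Mumford.

For $\Theta_R$, we have a semistable model $F$ and a filtration of its generic fiber with semistable graded quadruple. Its weight $\theta(w)$ is zero, since $\pm w$ are both admissible for the graded quadruple. Extend it to a filtration of $F$ with $R$-flat quotients. The induced filtration of $F_0$ then gives equality in Lemma \ref{lem:filt}.

For $\overline{\mathrm{ST}}_R$, we have two semistable models $F,F'$. Filter $F_0$ by the images of $F\cap\varpi^jF'$, and $F'_0$ by the images of $F'\cap\varpi^jF$. The weights are admissible because the fields extend to both models. The two graded sheaves agree, with opposite gradings. So the two sums in Lemma \ref{lem:filt} are opposite, and both vanish.

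In either case the Rees sheaf is a flat extension whose closed fiber is the graded sheaf, which is torsion-free by the lemma. The fields extend by Hartogs' theorem, because $\fX_\beta\to\fP_\beta$ is affine. The closed fiber is semistable, again by the lemma. This proves both conditions.

If all points are stable, the identity component of each stabilizer is a torus with no nonzero cocharacter, so the stack is Deligne-Mumford. The argument for $\overline{\mathrm{ST}}_R$ then gives $F=F'$, so it is separated.

\medskip\noindent\emph{Existence of limits.}
Consider an $\eta$-point of $D^\mu_\beta$. After extending $R$, we may assume that $R$ is complete with algebraically closed residue field, that $C_\eta$ has a stable model, and that its components are geometrically irreducible. By \eqref{eq:deg}, at most one of $x,p$ is nonzero near the generic point of each $v\subset C_0$. After adjoining $\varpi^{1/5}$, we can choose a model $F$ in which that field has order zero along $v$.

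For integers $\alpha=(\alpha_v)$, let $F(\alpha)$ be the model with lattices $\varpi^{-\alpha_v}F$. The fields extend to $F(\alpha)$ exactly when $\alpha$ lies in the cone
\[ \mathcal A=\{\alpha_v\ge0\text{ where }x\ne0,\ \ \alpha_v\le0\text{ where }p\ne0\}. \]
Extend $\theta$ additively to coherent sheaves killed by a power of $\varpi$, and put
\[ \Phi(\alpha)=\theta\big(F(\alpha)/F(\alpha^-)\big)-\theta\big(F/F(\alpha^-)\big),\qquad\alpha^-=\min(\alpha,0). \]
If $G$ is the special fiber of $F(\alpha)$ and $1_Z$ is the indicator function of $Z$, then
\begin{equation}\label{eq:incr}
\Phi(\alpha-1_Z)-\Phi(\alpha)=-\theta(G_Z),\qquad\Phi(\alpha+1_Z)-\Phi(\alpha)=\theta(G^Z).
\end{equation}
Hence a maximum of $\Phi$ on $\mathcal A$ gives a semistable model. The values of $\Phi$ lie in $\ZZ+\ZZ\mu$, so it suffices to bound $\Phi$ above on $\mathcal A$.

Let $\alpha^+=\max(\alpha,0)$. The injection $F(\alpha)/F(\alpha^-)\to F(\alpha^+)/F$ has cokernel of finite length, so $\Phi(\alpha)\le\Phi(\alpha^+)+\Phi(\alpha^-)$. We may therefore assume that $\alpha\le0$ or $\alpha\ge0$.

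Suppose that $\alpha\le0$. Let $Z\subset C_\eta$ be the largest subcurve on which $x$ vanishes, and let $M$ be the image of $F$ in $(F_\eta)_Z$. Then $F/F(\alpha)$ is a quotient of $M$. So it suffices to show that $\theta$ is bounded below on the quotients of $M$ killed by a power of $\varpi$. This property of a sheaf passes to extensions, and it holds for any sheaf killed by a power of $\varpi$. It therefore depends only on $M_\eta$, and it can be checked on the Harder-Narasimhan factors of $M_\eta$.

These factors have $\theta\ge0$, by Definition \ref{def:stab}(1). By Langton's theorem \cite[Theorem 2.B.1]{HuL}, each has a flat extension with semistable special fiber. A torsion quotient of that extension is filtered by quotients of the special fiber, so it has $\theta\ge0$. This gives the bound.

For $\alpha\ge0$, apply the same argument to $\mathcal Hom(F,\omega_{C/R})$, to $-\mu$, and to the subcurve on which $p$ vanishes. Duality exchanges subsheaves with quotients and changes the signs of $\chi$ and $\alpha$, so it preserves $\Phi$ by \eqref{eq:incr}. The limit lies in $D^\mu_\beta$, which is closed. This completes the proof.\qed

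\subsection{Comparison with $\delta$-stable quasi-maps}
Let $\delta>0$ and $\mu=(d+\delta+1-g)/r$. In our notation, the $\delta$-stability of \cite[\S5]{CK} consists of three conditions: $L$ has nonnegative degree on every component; $\theta(F_Z)>0$ whenever $x$ vanishes on $Z$; and $\theta(F^Z)<0$ for \emph{all} nonempty $Z$. So their stack $\fX^\delta_+$ is open in $\fX^\mu_\beta$. Moving $\delta$ within its chamber, we may assume that $\mu$ is general.

\begin{prop}\label{prop:CK}
If $\mu>0$, then $\fX^\delta_+$ contains $D^\mu_\beta$. Hence the two localized virtual cycles coincide.
\end{prop}
\begin{proof}
Take a point of $D^\mu_\beta$. For $Z\subset C$, let $Z^\circ\subset\tC$ be its proper transform, so that $\chi(F_Z)=\deg L|_{Z^\circ}+\chi(\cO_{Z^\circ})$. If $\deg L|_{v^\circ}<0$, then $x$ vanishes on $v$ and $\chi(F_v)\le0$, which contradicts $\mu>0$. So all degrees are nonnegative.

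Suppose that $p\ne0$, and let $Z$ be the union of the components on which $p$ does not vanish. Then $p$ is a generically nonzero section of $L^{-5}\omega_{Z^\circ}$, so $5\deg L|_{Z^\circ}\le-2\chi(\cO_{Z^\circ})$. Thus $\chi(F_Z)\le-\frac32\deg L|_{Z^\circ}\le0$. But $x$ vanishes on $Z$, a contradiction. Hence $p=0$, and Definition \ref{def:stab}(2) applies to all subcurves.
\end{proof}

\begin{exam}\label{ex:sharp}
Suppose that $d\ge1$, $\delta>0$ and $-1<\mu<0$. Let $C$ consist of two smooth components meeting at a point $n$, where $C_1$ is unmarked of genus one. Take $L|_{C_1}=\cO$ and $L|_{C_2}=\cO(dn)$. Let $x$ be zero on $C_1$, and on $C_2$ let it be the canonical section times a nonzero vector in $W^{-1}(0)$. This triple is $\delta$-stable, and every $p\in H^0(\omega_{C_1})$ satisfies \eqref{eq:deg}. So the degeneracy locus of $\fX^\delta_+$ is not proper.
\end{exam}

\section{The wall crossing formula}\label{sec:wc}

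We use the following form of geometric invariant theory \cite[\S5]{HL}. Let $\fZ$ be a stack of finite type with affine diagonal and a separated good moduli space. Let $\fZ'\to\fZ$ be projective, with a relatively ample rational line bundle. The points of $\fZ'$ all of whose filtrations have weight $\le0$ form an open substack, which has a good moduli space proper over that of $\fZ$. If no such point has a nontrivial one-parameter group of automorphisms, this substack is separated and Deligne-Mumford. \'Etale locally on the good moduli space of $\fZ$, this is classical.

\subsection{A residue formula for the walls}
An \emph{insertion} is a formal polynomial in $h_i$, $\psi_i$ and the classes $\mathrm{ch}_k\,R\pi_*(L^a\otimes(\olog)^b)$ with $a\ge1$. To \emph{shift} it by $z$ is to tensor $L$ with a line bundle from the base with first Chern class $z$. An insertion is \emph{invariant} if shifting does not change it. Besides the edge factor \eqref{eq:K}, we need the vertex factor
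\begin{equation}\label{eq:A}
A=\frac{e\big((R\pi_*L^5)^\vee\big)}{e(R\pi_*L)^5}\ \text{ shifted by }z\quad=\ (-5)^{5d+1-g}z^{4g-4}\Big(1+\sum_{k\ge1}A_kz^{-k}\Big).
\end{equation}
Here $A_k$ is a universal polynomial of degree $k$ in the Chern characters.

Let $\beta$ be a type, with \emph{slope} $\nu=(d+1-g)/r$. The closed substack $\fP^{ss}_\beta=\{x=p=0\}\subset D^\nu_\beta$ is the stack of semistable sheaves. Call an integer $N$ \emph{large} if $N+\nu>0$ and $H^1(F\otimes(\olog)^N)=0$ for all $\nu$-semistable quadruples with $r(C)\le r$. Such $N$ exist by Theorem \ref{thm:proper}(1). Then $V(F)=H^0(F\otimes(\olog)^N)$ defines a vector bundle $V$, whose rank on $\fP^{ss}_\beta$ is $n=(N+\nu)r$.

Let $\fJ_\beta$ be the stack of $(C,F)\in\fP^{ss}_\beta$ with a nonzero $s\in V(F)$ which lies in no proper subsheaf of slope $\nu$. Modulo scalars, it is the semistable locus in $\PP(V)$ for $\cO(1)\otimes(\det V)^{1/n}$. So it is a smooth proper Deligne-Mumford stack. Put
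\[ J_\beta(\gamma)=\frac1n\,f_*\big(\gamma\cdot e(V/s)\cap[\fJ_\beta]\big)\in A_*(\Mbar_{g,m}). \]
For invariant $\gamma$, this is independent of $N$ by Lemma \ref{lem:N} below. If moreover $\gcd(d+1-g,r)=1$, it is simply the push-forward of $\gamma$ from the compactified universal Jacobian. For a disconnected type, the same definition gives $J_\beta=0$: the restriction of $s$ to one connected component is a nowhere zero section of $V/s$.

\begin{defi}
Let $\mu<\mu'$. A \emph{wall graph} of type $(g,m,d)$ is a stable graph $\Gamma$ of genus $g$ with $m$ legs, together with integers $d_v$ and an ordered list of $l\ge0$ distinct vertices $v_1,\dots,v_l$, such that
\begin{enumerate}
\item $\sum_vd_v+\#\{\text{edges}\}=d$;
\item there are no loops, and every edge meets some $v_i$;
\item the slopes $\nu_i$ of the $v_i$ satisfy $\mu'>\nu_1\ge\dots\ge\nu_l>\mu$.
\end{enumerate}
Let $r_i$ be the value of $r$ at $v_i$, let $\xi_\Gamma$ be the gluing map to $\Mbar_{g,m}$, and put
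\[ c_\Gamma=\prod_{i=1}^l\frac{r_i}{\sum_{j\ge i,\ \nu_j=\nu_i}r_j}. \]
\end{defi}

\begin{theo}\label{thm:wc}
For general $\mu<\mu'$ and any polynomial $\gamma$ in the $h_i,\psi_i$,
\[ \Omega^{\mu'}_{g,m,d}(\gamma)=\sum_\Gamma\frac{c_\Gamma}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(\bigotimes_{i=1}^lJ_{v_i}\otimes\bigotimes_u\Omega^\mu_u\Big)\Big(\res_{z_l}\cdots\res_{z_1}\,\gamma\prod_{i=1}^lA_{v_i}\prod_eK_e\Big). \]
The sum is over wall graphs, $u$ runs over the vertices other than the $v_i$, and $e$ runs over the edges. All classes at $v_i$ are shifted by $z_i$, and $\res_{z_1}$ is taken first.
\end{theo}

The sum is finite by Theorem \ref{thm:proper}(1). The residue is invariant at each $v_i$, since it is unchanged by translating $z_i$. The graph consisting of the single vertex $v_1$ gives the residue found in \cite[\S8]{CK} for $\delta=0^+$.

\subsection{Proof of Theorem \ref{thm:wc}}
It suffices to treat $\mu=\nu_-$ and $\mu'=\nu_+$ on the two sides of a single value $\nu$. The general formula is the composite of these, starting from the highest wall. We allow $\beta$ to be disconnected, and we take $\theta$ at the parameter $\nu$.

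\medskip\noindent\emph{Step 1: flags.}
Choose a large $N$, and let $n$ be the rank of $V$ on $\fX^\nu_\beta$. Let $\fF\to\fX^\nu_\beta$ be the bundle of complete flags $V_1\subset\dots\subset V_n=V$. Call a subsheaf $F^Z$ or a quotient $F_Z$ \emph{tight} if it gives equality in Definition \ref{def:stab}. Its \emph{index set} $I\subset\{1,\dots,n\}$ records where the induced flag on $V(F^Z)$ or $V(F_Z)$ jumps. For $0\le k\le n$, define $\fF^k\subset\fF$ by
\[ \min I>k\ \text{ for tight subsheaves},\qquad\min I\le k\ \text{ for tight quotients}. \]
Then $\fF^0$ and $\fF^n$ are the flag bundles over $\fX^{\nu_+}_\beta$ and $\fX^{\nu_-}_\beta$.

A filtration inside $\fX^\nu_\beta$ is an admissible $w$ with $\theta(w)=0$. By \eqref{eq:theta}, its level sets decompose it as a sum of weights $1_Z$ and $-1_Z$, belonging to tight subsheaves and tight quotients. Let $w_i$ be its weight on $V_i/V_{i-1}$ in the limit. For $\lambda_1>\dots>\lambda_n$, there is a relatively ample line bundle on $\fF$ with weight $\sum\lambda_iw_i$. This weight is additive along the decomposition, and equals $\pm\sum_{i\in I}\lambda_i$ on $\pm1_Z$.

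Fix $k\ge1$ and choose
\[ \lambda_1>\dots>\lambda_{k-1}>2n,\qquad\lambda_k=t\in[-1,2n],\qquad-1>\lambda_{k+1}>\dots>\lambda_n>-2. \]
Write $\ell_t(w)$ for the weight. The sum $\sum_{i\in I}\lambda_i$ is positive if $\min I<k$ and negative if $\min I>k$. If $\min I=k$, it passes from negative to positive as $t$ increases. So the semistable loci for $t=-1$ and $t=2n$ are $\fF^{k-1}$ and $\fF^k$, with no strictly semistable points. They are therefore Deligne-Mumford stacks with proper degeneracy loci. With $T$ the relative tangent bundle of $\fF$, put
\[ \Omega^{(k)}_\beta(\gamma)=\frac1{n!}f_*\big(\gamma\cdot e(T)\cap[\fF^k]\vilo\big). \]
Then $\Omega^{(0)}=\Omega^{\nu_+}$ and $\Omega^{(n)}=\Omega^{\nu_-}$.

\medskip\noindent\emph{Step 2: the master space.}
Let $\Lambda=V_k/V_{k-1}$. Polarize the projective completion $\PP(\Lambda\oplus\cO)$ of $\Lambda$ so that the weights on the zero and infinity sections are $\ell_{-1}$ and $\ell_{2n}$. Off these sections the weight is $\min(\ell_{-1},\ell_{2n})$. Let $\fM$ be the semistable locus. It is smooth over $\fX_\beta$, so it inherits the obstruction theory and the cosection.

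Suppose that a point of $\fM$ lies over a point of $\fF$ with a nontrivial one-parameter group of automorphisms. Each summand of $F$ of nonzero weight is both a tight subsheaf and a tight quotient. Its index set has $\min I=k$, since otherwise one of $\pm1_Z$ would destabilize. So there is exactly one such summand $F''$, and the point lies on neither section. The group acts nontrivially on $\Lambda$, so it does not fix the point. Hence $\fM$ is a separated Deligne-Mumford stack. Its degeneracy locus is proper by Theorem \ref{thm:proper}(3).

Let $\CC^*$ act by scaling $\Lambda$. The fixed loci are $\fF^{k-1}$, $\fF^k$, and the loci just described. On the latter, $F=F'\oplus F''$ compatibly with the flag, the fields vanish on the support $Z$ of $F''$, and we are given a generator $s$ of $\Lambda=V''_1$. Here $F'$ may be zero.

To find which of these points are semistable, choose $t_0$ with $\ell_{t_0}(1_Z)=0$. Adding a multiple of $1_Z$ to a filtration $w$, we can make $w_k=0$ without changing $\ell_{t_0}(w)$. So the point is semistable if and only if it is semistable for $\ell_{t_0}$. This can be checked on the two summands separately. It says that $F'$, with its fields and flag, lies in $\fF^{k-1}_{\beta'}$, and that $(F'',s)\in\fJ_{\beta''}$. Thus, for each splitting graph $\Gamma$ and each $I$ with $\min I=k$, we obtain the fixed locus
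\[ \big[\big(\fF^{k-1}_{\beta'}\times\mathrm{Fl}_{\fJ_{\beta''}}(V''/s)\big)/\Aut\Gamma\big]. \]

\noindent\emph{Step 3: localization.}
On this locus, $L$ has weight $0$ on the support of $F'$ and weight $z$ on $Z$. The two parts are joined by exceptional curves, one for each edge. By Section \ref{sec:quad}, the moving part of the virtual tangent complex consists of
\begin{itemize}
\item the terms of \eqref{eq:K} at each edge;
\item the deformations and obstructions of $x$ and $p$ on $Z$, which give \eqref{eq:A} by Serre duality;
\item the moving part of $T$, which cancels against the same factor in $e(T)$.
\end{itemize}
The fixed part is the obstruction theory of the displayed product. The cosection restricts to that of $\fF^{k-1}_{\beta'}$.

Let $n'$ and $n''$ be the ranks of $V'$ and $V''$. Integrating the fixed part of $e(T)$ gives $n'!\,\Omega^{(k-1)}_{\beta'}\otimes n''!\,J_{\beta''}$. In particular, only connected $\beta''$ contribute. The normal bundles of $\fF^{k-1}$ and $\fF^k$ have weights $-z$ and $z$. Therefore \eqref{eq:res} gives
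\[ \big(\Omega^{(k-1)}_\beta-\Omega^{(k)}_\beta\big)(\gamma)=\sum_\Gamma\sum_{\substack{|I|=n''\\ \min I=k}}\frac{\binom n{n''}^{-1}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\big(J_{\beta''}\otimes\Omega^{(k-1)}_{\beta'}\big)\Big(\res_z\gamma A\prod_eK_e\Big). \]

\noindent\emph{Step 4: iteration.}
Sum over $k$. Then use the same identity to replace each $\Omega^{(k-1)}_{\beta'}$ by $\Omega^{\nu_-}_{\beta'}$ plus correction terms, and repeat. The process stops because $r$ decreases.

A wall graph arises once for each choice of disjoint subsets $I_1,\dots,I_l\subset\{1,\dots,n\}$ of sizes $n_i=(N+\nu)r_i$ with $\min I_1<\dots<\min I_l$. Each occurrence is weighted by the inverse of the number of all choices of disjoint subsets of these sizes. So the coefficient is the probability that the minima increase, which is
\[ \prod_{i=1}^l\frac{n_i}{n_i+\dots+n_l}=c_\Gamma. \]
This proves the theorem.\qed

\subsection{Rationality}
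The next lemma is an instance of an argument of Joyce \cite{Joy}.

\begin{lemm}\label{lem:N}
If $\gamma$ is invariant, then $J_\beta(\gamma)$ does not depend on $N$.
\end{lemm}
\begin{proof}
We use induction on $r$. Let $N,N'$ be large, with bundles $V,V'$ of ranks $n,n'$. Consider $\PP(V)\times_{\fP^{ss}_\beta}\PP(V')$ modulo scalars, with tautological lines $\Lambda,\Lambda'$ and weights
\[ t\,w_\Lambda+(1-t)\,w_{\Lambda'}-\frac1r\sum_vr(v)w_v,\qquad\frac1{2r}\le t\le1-\frac1{2r}. \]
Form the master space in $\PP(\Lambda\oplus\Lambda')$ as in Step 2. Its two ends are the $\PP(V')$-bundle over $\fJ^N_\beta$ and the $\PP(V)$-bundle over $\fJ^{N'}_\beta$. A direct summand containing neither line destabilizes. As before, it follows that the master space is a smooth proper Deligne-Mumford stack, and that its other fixed loci are the products $\fJ^N_{\beta_1}\times\fJ^{N'}_{\beta_2}$ modulo graph automorphisms.

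Apply \eqref{eq:res} to $\gamma$ times the Euler classes of the relative tangent bundles of $\PP(V)$ and $\PP(V')$. Up to sign, $nn'(J^N_\beta-J^{N'}_\beta)(\gamma)$ equals
\[ \sum_\Gamma\frac{n_1n_2'}{|\Aut\Gamma|}\,\xi_{\Gamma*}\big(J^N_{\beta_1}\otimes J^{N'}_{\beta_2}\big)\Big(\res_z\frac{\gamma}{\prod_e(h-h'-\psi)(h'-h-\psi')}\Big), \]
where the first vertex is shifted by $z$. The residue is invariant at both vertices, so by induction we may drop the superscripts. The number $n_1n'_2=(N+\nu)(N'+\nu)r_1r_2$ is symmetric in the two vertices. Exchanging them replaces $z$ by $-z$, which changes the sign of the residue. So the sum vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Fix a general $\mu$. For $j\in\ZZ$, the series $\Omega^{\mu+j}_{g,m}(\gamma)$ is a Laurent polynomial in $q$. We claim that
\begin{equation}\label{eq:exp} \Omega^{\mu+j}_{g,m}(\gamma)=P_0+\sum_{a=1}^rQ^{aj}P_a(j)\qquad\text{for all }j\in\ZZ. \end{equation}
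Here the $P_a$ are polynomials with coefficients in the module of the statement, and $P_0$ is independent of $j$.

We use induction on $r$. Apply Theorem \ref{thm:wc} to the interval $(\mu+j,\mu+j+1)$ and sum over $d$. The degree of $v_i$ has the form $d_i+jr_i$, where the possible $d_i$ and the coefficient $c_\Gamma$ do not depend on $j$. Tensoring with $(\olog)^j$ identifies the semistable sheaves of degrees $d_i$ and $d_i+jr_i$, and preserves the classes $h$ at the markings. By Lemma \ref{lem:N}, we may therefore evaluate $J_{v_i}$ on one stack $\fJ$ for all $j$.

On that stack, Grothendieck-Riemann-Roch shows that each $A_k$ in \eqref{eq:A} is a polynomial in $j$. The constant in \eqref{eq:A} and the power of $q$ together contribute $Q^{jr_i}$. Applying the induction hypothesis at the other vertices, we find that
\[ \Omega^{\mu+j+1}_{g,m}(\gamma)-\Omega^{\mu+j}_{g,m}(\gamma)=\sum_{a=1}^rQ^{aj}\widetilde P_a(j) \]
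for polynomials $\widetilde P_a$. The equation $Q^aP_a(j+1)-P_a(j)=\widetilde P_a(j)$ has a polynomial solution once $1-Q^a$ is inverted. This proves \eqref{eq:exp}.

Now expand \eqref{eq:exp} at $q=0$ and let $j\to+\infty$. Coefficient by coefficient, the left side tends to $\Omega^{+\infty}_{g,m}(\gamma)$ and the right side tends to $P_0$. Expanding at $q=\infty$ and letting $j\to-\infty$ gives $\Omega^{-\infty}_{g,m}(\gamma)=P_0$ in the same way.
\end{proof}

\section{From $\mu=\pm\infty$ to $\epsilon=0^\pm$}\label{sec:ends}

We treat the two sides together. The \emph{leading field} is $x$ on the CY side $(+)$ and $p$ on the LG side $(-)$.

\subsection{The comparison formula}
A quadruple on a semistable curve is \emph{$\epsilon=0^\pm$-stable} if the leading field is generically nonzero, is nonzero at nodes and markings, and $\pm\deg L>0$ on every unstable component \cite{MOP,FJR}. On the CY side, a marking carries a polynomial in $\psi$ and $H=c_1(L)$.

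On the LG side the curve is twisted, its stabilizers act faithfully on $L$, and $p$ is a section of $L^{-5}\olog$. A marking carries a polynomial in the coarse cotangent class $\psi$, times a symbol $\phi_k$. This symbol prescribes the multiplicity $k\in\ZZ/5$ of $L$, with $k\ne0$. We put $H=0$ on this side.

Let $\Xi^\pm_{g,m}$ be the push-forward to $\Mbar_{g,m}$ of the localized virtual cycles of these stacks, capped with the insertions and summed with weight $q^{\deg L}$. Define
\begin{align*}
\text{CY:}\quad&I_a(z)=\frac{\prod_{j=1}^{5a}(-5H-jz)}{\prod_{j=1}^a(H+jz)^5},&&a\in\ZZ_{\ge0},\\
\text{LG:}\quad&I_a(z)=\frac{\prod_{1\le j<-a}\big((a+j)z\big)^5}{(b-1)!\,z^{b-1}}\,\phi_b,&&a=-b/5,\quad b\ge1,\quad5\nmid b.
\end{align*}
Up to sign, these are the terms of the usual $I$-functions. For a polynomial $\varphi(h,\psi)$, put
\[ \II(\varphi)=\sum_aq^a\res_z\frac{I_a(z)\,\varphi(H+az,-z)}{z+\psi}. \]
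Let $\II^\circ$ be the same sum without the term $a=0$. It can be applied to the variables $(h,\psi)$ of $K$, and the result is polynomial in $(h',\psi')$. Apply $\II$ to the latter variables, multiply by $q$, and average over the exchange of the two ends. Call the result $\mathcal E$.

\begin{theo}\label{thm:ends}
We have
\[ \Omega^{\pm\infty}_{g,m}\Big(\prod_i\varphi_i(h_i,\psi_i)\Big)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(\bigotimes_v\Xi^\pm_v\Big)\Big(\prod_i\II(\varphi_i)\prod_e\mathcal E_e\Big), \]
where $\Gamma$ runs over all stable graphs of genus $g$ with $m$ legs. Conversely, these identities determine $\Xi^\pm$.
\end{theo}

\subsection{Mixed moduli stacks}
We convert one node or marking at a time. Let $C\to B$ be a family of pointed prestable curves, possibly disconnected, over a smooth Deligne-Mumford stack with projective coarse space. Let $S\subset C$ be a union of markings and of connected components of the locus of nodes.

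Let $\fY(C,S)$ parametrize a point of $B$, a curve $\tC$ obtained from the fiber of $C$ by inserting rational chains at nodes and at points of $S$, and a quadruple on $\tC$, subject to the following conditions.
\begin{enumerate}
\item The leading field vanishes on no component of $C$.
\item Outside $S$, the quadruple is as in Section \ref{sec:quad}: a nonempty chain is a single curve of degree one.
\item Over $S$, the quadruple is as in $\epsilon=0^\pm$-stability: the leading field is nonzero at nodes and markings, which may be twisted on the LG side, and $\pm\deg L>0$ on the inserted curves.
\end{enumerate}
For stable $C$, this is a base change of $\fX^{\pm\infty}$ when $S$ is empty, and of the $\epsilon=0^\pm$ moduli stack when $S$ is maximal.

The stack of pairs $(\tC\to C,L)$ is a local complete intersection. It is locally cut out of a smooth stack by equations expressing each node parameter of $C$ as a monomial in those of $\tC$. So $R\pi_*(L^{\oplus5}\oplus L^{-5}\omega)$ induces a perfect obstruction theory on $\fY(C,S)$, where on the LG side $\omega$ has log poles at the markings in $S$. The cosection is pulled back from the stack of all quadruples.

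\begin{lemm}
In each degree, $\fY(C,S)$ is a separated Deligne-Mumford stack of finite type with proper degeneracy locus.
\end{lemm}
\begin{proof}
The degree of $L$ on each component is bounded on one side, and hence on both. This gives finite type. The stabilizers are finite by (1) and (3). Forgetting the non-leading field is an affine morphism, and the degeneracy locus lies in its zero section. So it suffices to check the valuative criterion for $(\tC,L)$ with the leading field alone.

After base change, condition (1) determines the lattices at the generic points of $C_0$. As in Section \ref{sec:mod}, this gives a unique extension over $C\setminus S$.

Next normalize the nodes of the generic fiber outside $S$, twisting $L$ at the new points to absorb any poles of $p$. Forget the markings outside $S$, and add general markings until $C$ is stable. The generic fiber is now $\epsilon=0^\pm$-stable. By the properness of those moduli stacks \cite{MOP,FJR}, it has a unique stable extension after base change. This extension has the same lattices, so its restriction to a neighborhood of $S$ glues to the first extension. Conversely, any extension over a neighborhood of $S$ glues into an $\epsilon=0^\pm$-stable extension, which proves uniqueness.
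\end{proof}

Let $\Omega(C,S;\gamma)$ be the push-forward of $\gamma\cap[\fY(C,S)]\vilo$ to $B$, summed with weight $q^{\deg L}$.

Both conversions rest on one computation. Suppose that $\CC^*$ acts on the family. Suppose that on a fixed fiber it rotates one rational component $\Sigma$, with special points $0$ and $\infty$, and is trivial elsewhere. Assume that $\infty$ is a node in $S$, and that $0\notin S$ is either a marking or a node carrying an exceptional curve. Put $z=c_1(T_0\Sigma)$, $a=\deg L|_\Sigma$ and $b=-5a$.

At a fixed quadruple the leading field is invariant. Hence $L$ has weight zero on the other components of $C$ and on the chains over $S$. On $\Sigma$ the leading field can vanish only at $0$, where its order is $a$ (CY) or $b-1$ (LG). It follows that $c_1(L|_0)=H+az$, where $H=c_1(L|_\infty)$. The quadruple is determined by its restriction to the rest of the curve, on which the node $\infty$ becomes a marking $n\in S$. The moving deformations and obstructions of the fields on $\Sigma$ have the following Chern roots, those for $x$ occurring five times:
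\[ \begin{array}{l|ll}
&\text{deformations}&\text{obstructions}\\ \hline
\text{CY}&x:\ H+jz\quad(1\le j\le a)\quad&p:\ -5H-jz\quad(1\le j\le5a)\\
\text{LG}&p:\ jz\quad(1\le j<b)&x:\ (a+j)z\quad(1\le j<-a).
\end{array} \]

Except in the LG case with $5\mid b$, the fixed part gives the obstruction theory and cosection of the rest of the curve. On the CY side, the smoothing of the node $\infty$ has class $-z-\psi_n$. On the LG side with $5\nmid b$, the marking $n$ has multiplicity $b$ and the smoothing has class $(-z-\psi_n)/5$. The fixed locus is then a $\ZZ_5$-gerbe over the moduli of the rest, so the factors of $5$ cancel. In both cases, $\Sigma$ and the node $\infty$ contribute
\begin{equation}\label{eq:Sigma} \frac{q^aI_a(z)}{-z-\psi_n}. \end{equation}
We call the remaining LG case, $5\mid b$, \emph{broad}. There $n$ is untwisted, and the fixed part describes quadruples on the rest of the curve with $x\in H^0(L(-n))^{\oplus5}$ and with $p$ having a nonzero residue at $n$.

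The first conversion is close to the wall crossing for markings in \cite{CJR,Zho}.

\begin{lemm}\label{lem:mark}
Let $n\notin S$ be a marking, and let $\gamma$ be an insertion at the other markings. Then $\Omega(C,S;\gamma\cdot\varphi(h_n,\psi_n))=\Omega(C,S\cup n;\gamma\cdot\II(\varphi))$.
\end{lemm}
\begin{proof}
Blow up $C\times\PP^1$ along $n\times0$, and add the new node to $S$. Let $\CC^*$ act on $\PP^1$. The fiber over $\infty$ contributes the left side to \eqref{eq:res}. Over $0$, the normal direction in $\PP^1$ cancels against the equation for the node parameter. By \eqref{eq:Sigma}, the fixed loci which are not broad contribute the negative of the right side.

It remains to show that the broad loci have zero virtual cycle, which is a form of Ramond vanishing (compare \cite{Pol}). Choose a line $\ell\subset W^{-1}(0)$ through the origin. Relax the condition $x(n)=0$ to $x(n)\in L|_n\otimes\ell$. Then $pW(x)$ still has no pole at $n$, so the construction of \cite{CL} gives a cosection on the larger stack. Its degeneracy locus is still $\{x=0\}$. The broad locus is cut out by the section $x(n)$, so its cycle is $c_1(L|_n)$ times that of the larger stack. This is zero, because the residue of $p$ trivializes $L^5|_n$.
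\end{proof}

\begin{lemm}\label{lem:node}
Let $\cN$ be an open and closed part of the locus of nodes, disjoint from $S$, which maps isomorphically onto a smooth divisor $\iota:\Delta\to B$. Suppose that its branches are ordered, and that $C$ has local equation $XY=s^e$ along $\cN$, where $s$ is a local equation of $\Delta$. Let $C'$ be the normalization of $C|_\Delta$ along $\cN$, with new markings $n,n'$. Then
\[ \Omega(C,S;\gamma)=\Omega(C,S\cup\cN;\gamma)+e\,\iota_*\Omega\big(C',S\cup n;\ \gamma\cdot q\,\II^\circ(K)\big). \]
\end{lemm}
\begin{proof}
Let $B'$ be the blow-up of $B\times\PP^1$ along $\Delta\times0$. Locally $s=s_1s_2$, where the two factors define the exceptional divisor and the proper transform of $\Delta\times\PP^1$. The $\CC^*$-fixed loci of $B'$ are two copies of $B$ and $\{s_1=s_2=0\}\cong\Delta$.

Pull $C$ back to $B'$ and blow up the ideal $(X,s_1^e)$. The ordering of the branches makes this well defined globally. The result is a family of nodal curves with a rotating component $\Sigma$ over the fixed copy of $\Delta$. Its nodes $0$ and $\infty$ have parameters $s_1^e$ and $s_2^e$. Add the locus of the node $\infty$ to $S$, and apply \eqref{eq:res}.

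Let $y$ be the equivariant parameter, normalized as the weight of the direction smoothing the node $0$. On one copy of $B$ the node $0$ survives, and the normal weight is $y$. On the other the node $\infty$ survives, and the normal weight is $-y$. Together they contribute $\Omega(C,S;\gamma)-\Omega(C,S\cup\cN;\gamma)$.

Over $\Delta$, the two normal directions and the two equations for the node parameters give a factor $e^2$. Since $z$ is a translate of $ey$, we have $e^2\res_y=e\res_z$. The class $\gamma$ does not involve $z$, so a fixed locus contributes nothing if its virtual normal bundle has rank at least $2$. This disposes of the following cases.
\begin{itemize}
\item There is no exceptional curve at $0$. Then $L|_0$ has weight zero, so $a=0$. Only the two node smoothings move, and the rank is $2$.
\item There is an exceptional curve, and $a=0$ on the CY side. Only the smoothing at $\infty$ and one denominator factor of \eqref{eq:K} move, and the rank is $2$.
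\item There is an exceptional curve, and the locus is broad. The fields on $\Sigma$ have moving rank $(b-1)-5(-a-1)=4$, and the smoothing at $\infty$ adds $1$. The terms of \eqref{eq:K} have moving rank $-2$, or $-3$ if $a=-1$. The total is at least $2$.
\end{itemize}
In the remaining cases $a\ne0,-1$, so all the terms of \eqref{eq:K} move. The exceptional curve contributes $qK(H+az,-z;h_{n'},\psi_{n'})$. Multiplying by \eqref{eq:Sigma} and summing over $a$ gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ends}}
We first pass to a cover on which the branches of nodes are labelled. Let $\Pi$ be the fundamental group of a surface of genus $g$ with $m$ punctures. The oriented vanishing cycles of a stable curve are pairwise non-conjugate in $\Pi$. There are finitely many such systems up to homeomorphism, and $\Pi$ is conjugacy separable \cite{Ste}. So there is a finite characteristic quotient $G$ of $\Pi$ in which each system remains pairwise non-conjugate.

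Let $B$ be the component of the stack of twisted $G$-covers \cite{ACV} defined by $\Pi\to G$. It is smooth and proper. It is flat and quasi-finite over $\Mbar_{g,m}$, and each node parameter pulls back to a power of a local coordinate. The monodromy distinguishes all the branches of nodes in any one fiber. Hence the locus of nodes is a disjoint union of pieces $\cN_i$ as in Lemma \ref{lem:node}, with exponents $e_i$, over divisors $\Delta_i$ which meet transversally.

Apply Lemma \ref{lem:node} to each $\cN_i$ in turn, and then Lemma \ref{lem:mark} to each marking outside $S$. We obtain a sum over sets $I$ of indices, in which every term is an $\epsilon=0^\pm$ class over $\bigcap_{i\in I}\Delta_i$ with multiplicity $\prod_{i\in I}e_i$. With these multiplicities, the intersections form the flat pull-back of $\bigsqcup_\Gamma[\prod_v\Mbar_v/\Aut\Gamma]$. Average over the orderings of the branches, push forward to $\Mbar_{g,m}$, and divide by the degree of $B$. This proves the formula.

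For the converse, use induction on $3g-3+m$. It suffices to see that $\II$ is surjective over the field of Laurent series in $q$ (CY) or in $q^{-1/5}$ (LG). It preserves degrees if we set $\deg\phi_k=k-1$ for $1\le k\le4$. On the CY side, $\II(\varphi)=\varphi(H,\psi)+O(q)$. On the LG side, the leading term of $\II\big(\psi^i\prod_{j=1}^{k-1}(j\psi-5h)\big)$ is $q^{-k/5}\psi^i\phi_k$. Surjectivity follows in both cases.\qed

\medskip
The following computations check the formulas. They are not used in the proofs.

\begin{exam}
Let $(g,m)=(1,1)$. A wall graph with $l>0$ is a single vertex, and $J$ is integration over the universal elliptic curve. Grothendieck-Riemann-Roch gives
\[ \deg\big(\Omega^{+\infty}_{1,1,d}(h_1)-\Omega^{-\infty}_{1,1,d}(h_1)\big)=-\tfrac7{60}(-5)^{5d}. \]
Take $d=0$. By Theorem \ref{thm:ends}, the CY end is the GW invariant $-\frac1{24}\int_Yc_2H=-\frac{25}{12}$. At the LG end, the trivial graph gives the integral of $\psi/5$ against Witten's class, which is $\frac15\cdot\frac{24-4^5}{5\cdot24}=-\frac53$. The loop gives $-\frac3{10}$. Indeed, $-\frac{25}{12}+\frac53+\frac3{10}=-\frac7{60}$.
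\end{exam}

\begin{exam}
In genus zero, $D^\mu$ is empty for small $\mu>0$, by the proof of Proposition \ref{prop:CK}. Theorem \ref{thm:wc} then gives
\[ \deg\Omega^{+\infty}_{0,4}(h_1h_2h_3h_4)=\sum_{d\ge0}\Big(-5d+\frac{606}{125}d\Big)Q^d=-\frac{19}{125}\cdot\frac Q{(1-Q)^2}, \]
where the two terms come from graphs with one and two vertices. At $q=0$, the coefficient of $q^2$ is $-2968750$. Theorem \ref{thm:ends} and the genus zero mirror theorem give it as $-9764500+6795750$. At $q=\infty$, the coefficient of $q^{-1}$ is $19/5^8$, and the LG case of Theorem \ref{thm:ends} gives $(-500+519)/5^8$.
\end{exam}

\end{document}
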